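\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cg}{c_{\mathrm g}}

\begin{document}

\title{A short proof of long range order for the random field\\ Ising model at every temperature below $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
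Ding, Liu and Xia proved that in dimension $d\geq 3$, at any temperature below the critical temperature of the pure Ising model, long range order survives a sufficiently weak Gaussian random field. We give a short proof of their theorem. It rests on an exact identity: the FK weight of the field, summed over all sign flips of the field in the holes of a contour, does not depend on the edges inside the contour. As a consequence, no spatial mixing estimate is needed.
\end{abstract}

\section{Introduction}

Let $d\geq 3$. We write $u\sim v$ for nearest neighbors in $\Z^d$, $o$ for the origin, and $\Lambda_N=\{-N,\dots,N\}^d$. Under $\PP$, the field $h=(h_v)_{v\in\Z^d}$ consists of independent standard Gaussian variables. The random field Ising model (RFIM) on $\Lambda_N$, at temperature $T>0$, with disorder strength $\eps\geq0$ and with the plus or minus boundary condition, is the probability measure on $\{-1,1\}^{\Lambda_N}$ given by
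\[
\mu^\pm_{T,\Lambda_N,\eps h}(\sigma)\propto\exp\Big\{\frac1T\Big(\sum_{\{u,v\}\subset\Lambda_N,\,u\sim v}\sigma_u\sigma_v\ \pm\sum_{u\in\Lambda_N,\,v\notin\Lambda_N,\,u\sim v}\sigma_u+\eps\sum_{u\in\Lambda_N}h_u\sigma_u\Big)\Big\}.
\]
Long range order is measured by the boundary influence
\[
m_{T,\Lambda_N,\eps h}=\mu^+_{T,\Lambda_N,\eps h}(\sigma_o=1)-\mu^-_{T,\Lambda_N,\eps h}(\sigma_o=1).
\]
Let $T_c=T_c(d)$ be the critical temperature of the pure model ($\eps=0$). We give a new proof of the following theorem.

\begin{thm}[Ding--Liu--Xia \cite{DLX}]\label{thm-main}
Let $d\geq3$, $0<T<T_c$ and $\gamma>0$. There is $\eps_0=\eps_0(d,T,\gamma)>0$ such that
\[
\PP(m_{T,\Lambda_N,\eps h}\geq\eps_0)\geq1-\gamma\qquad\text{whenever } 0\leq\eps\leq\eps_0\text{ and }N\geq1 .
\]
\end{thm}

Imry and Ma \cite{IM75} predicted that a weak random field destroys long range order for $d=2$ but not for $d\geq3$. The first half was proved by Aizenman and Wehr \cite{AW90}. The second half was proved by renormalization, by Imbrie \cite{Imbrie85} at $T=0$ and by Bricmont and Kupiainen \cite{BK88} for small $T$. Ding and Zhuang \cite{DZ} later found a Peierls argument for small $T$: they flip the field along with the spins, and bound the resulting change of the partition function by the multiscale method of Chalker \cite{Chalker83} and Fisher, Fr\"ohlich and Spencer \cite{FFS84}.

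To reach all $T<T_c$, the authors of \cite{DLX} pass to the FK-Ising model and compare the probability of each coarse grained contour with and without disorder. This comparison takes up most of their paper. It uses exponential mixing of the supercritical FK-Ising model \cite{DCGR20}, ratio mixing \cite{Alexander98}, random partitions of metric spaces \cite{CKR05}, domination by product measures \cite{LSS97}, an auxiliary Bernoulli field, and a case analysis of cluster weights. The same framework was followed in two dimensions in \cite{DHX}, and we know of no other proof of Theorem~\ref{thm-main}.

Our proof dispenses with this comparison and with all the tools just listed. They are replaced by one identity, namely \eqref{eq-identity} below. We keep three ideas from \cite{DLX}: contours are built from bad FK boxes, a layer of good boxes lets only one long cluster into each hole of a contour, and the field is flipped separately in each hole. Apart from textbook facts we quote two results, neither of which involves disorder and both of which are also used in \cite{DLX}. They are the good box estimate of Pisztora and Bodineau (Theorem~\ref{thm-good}) and the connectivity of boundaries in $\Z^d$ (Lemma~\ref{lem-boundary}). The multiscale bound is proved in full.

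\section{Proof overview and preliminaries}

We fix $d\geq3$ and $T<T_c$. Distances and diameters refer to the $\ell_\infty$-norm, and $\Lambda_r(x)=x+\Lambda_r$. The words \emph{path}, \emph{connected} and \emph{component} refer to the relation $\sim$, while a \emph{$*$-path} and a \emph{$*$-connected} set may use all steps of $\ell_\infty$-length one. For $A\subset\Z^d$, let $\partial A$ be the set of vertices outside $A$ with a neighbor in $A$, and let $\partial^*A$ be the set of vertices at distance exactly one from $A$. The \emph{holes} of a finite set $D$ are the finite components of $D^c$. For $g:\Z^d\to\mathbb R$ we write $g(A)=\sum_{x\in A}g_x$ and $\|g\|_A=\sum_{x\in A}|g_x|$, and we let $g^A$ be $g$ with its sign reversed on $A$.

\subsection{Overview of the proof}

Let $\theta=\theta(d,T)>0$ be the percolation probability of the free FK-Ising measure (see Section~\ref{sec-FK}). It equals the spontaneous magnetization by \cite{Bodineau06}, although we do not use this. We will prove the following quantitative statement.

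\begin{prop}\label{prop-main}
For every $\eta>0$ there is $c=c(d,T,\eta)>0$ such that for all $0<\eps\leq c$ and $N\geq1$,
\[
\PP\Big(\mu^+_{T,\Lambda_N,\eps h}(\sigma_o=-1)\leq\frac{1-\theta}2+\eta\Big)\geq1-e^{-c/\eps^2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Proposition~\ref{prop-main}]
Reversing all spins gives
\[
m_{T,\Lambda_N,\eps h}=1-\mu^+_{T,\Lambda_N,\eps h}(\sigma_o=-1)-\mu^+_{T,\Lambda_N,-\eps h}(\sigma_o=-1).
\]
Since $-h$ has the law of $h$, this is at least $\theta-2\eta$ with probability at least $1-2e^{-c/\eps^2}$. Take $\eta=\theta/4$, and take $\eps_0\leq\min\{c,\theta/2\}$ with $2e^{-c/\eps_0^2}\leq\gamma$. The case $\eps=0$ follows by letting $\eps\downarrow0$ with $N$ fixed.
\end{proof}

Here is the idea behind Proposition~\ref{prop-main}. In the pure FK-Ising model, a contour made of many bad boxes is very unlikely, whatever the configuration outside it. With disorder this conditional estimate cannot be applied directly. Two large finite clusters that reach the contour, carrying total fields $a$ and $b$, contribute $\cosh(a+b)$ to the weight if they are joined inside the contour, and $\cosh a\cosh b$ if they are not. The ratio of these can be arbitrarily small. However,
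\[
\cosh(a+b)+\cosh(a-b)=2\cosh a\cosh b ,
\]
so after summing over the sign of $b$ it no longer matters whether the clusters are joined.

We therefore bound the weight by its sum over all flips of the field in the holes of the contour. This sum does not depend on the edges inside the contour, so the pure estimate applies to it. The price is a factor of $2$ per hole and a ratio of partition functions, and the latter is controlled as in \cite{DZ}.

\subsection{FK-Ising model and Edwards--Sokal coupling}\label{sec-FK}

We recall some standard facts; see \cite[Chapters 4 and 5]{Grimmett06}. Let $\phi^\xi_\Lambda$ be the random-cluster measure on the edges of a box $\Lambda$, with edge parameter $p=1-e^{-2/T}$, cluster weight $2$ and boundary condition $\xi$. It stochastically dominates the free measure $\phi^{\mathrm f}_\Lambda$. Let $\phi^{\mathrm f}$ and $\phi$ be the infinite volume limits of the free and of the wired measures. They have the same percolation threshold, which corresponds to $T_c$. Hence
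\[
\theta:=\phi^{\mathrm f}(|\cC_o|=\infty)>0,
\]
where $\cC_o$ is the open cluster of the origin. By the domain Markov property, under $\phi$ or under the measure on a larger box, the conditional law of the edges of $\Lambda$ given all other edges is $\phi^\xi_\Lambda$ for some $\xi$.

Sample $\omega$ from $\phi$, give the spin $+1$ to infinite clusters, and give independent uniform spins to finite clusters. Let $\pi$ be the joint law of $(\omega,\sigma)$. Its spin marginal is the plus Gibbs state of the pure Ising model. For a finitely supported $g:\Z^d\to\mathbb R$, put $g\cdot\sigma=\sum_xg_x\sigma_x$ and define
\[
W_g(\omega)=\pi(e^{g\cdot\sigma}\mid\omega),\qquad \cZ(g)=\pi(e^{g\cdot\sigma})=\phi(W_g),\qquad d\pi_g=\frac{e^{g\cdot\sigma}}{\cZ(g)}\,d\pi .
\]
Here a measure applied to a function denotes its expectation. The $\omega$-marginal of $\pi_g$ has density $W_g/\cZ(g)$ with respect to $\phi$. From the definitions,
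\begin{equation}\label{eq-Lip}
W_g\leq e^{\|g-g'\|_{\Z^d}}\,W_{g'},\qquad \cZ(g)\leq e^{\|g-g'\|_{\Z^d}}\,\cZ(g'),
\end{equation}
and
\begin{equation}\label{eq-spin}
\pi_g(\sigma_o=-1\mid\omega)=\frac{e^{-g(\cC_o)}}{2\cosh g(\cC_o)}\one_{\{|\cC_o|<\infty\}}\leq\frac12e^{|g(\cC_o)|}\one_{\{|\cC_o|<\infty\}} .
\end{equation}
Now let $g=\frac\eps Th\one_{\Lambda_N}$. Under $\pi_g$, given the spins outside $\Lambda_N$, the spins in $\Lambda_N$ follow the RFIM with that boundary condition. Monotonicity in the boundary condition holds for any external field, so
\begin{equation}\label{eq-monotone}
\mu^+_{T,\Lambda_N,\eps h}(\sigma_o=-1)\leq\pi_g(\sigma_o=-1).
\end{equation}
We may thus work with $\pi_g$, for which the boundary of $\Lambda_N$ needs no special treatment.

\subsection{Good vertices}

Let $k\geq1$ be an integer. A vertex $x$ is \emph{$k$-good} if the restriction of $\omega$ to $\Lambda_k(x)$ has a cluster $\cK_x$ that meets all $2d$ faces of $\Lambda_k(x)$ and contains every open path in $\Lambda_k(x)$ of diameter at least $k$. Otherwise $x$ is \emph{$k$-bad}. We call $\cK_x$ the crossing cluster, and we usually just say \emph{good} and \emph{bad}.

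The next result combines \cite[Theorem 3.1]{Pis96} with \cite{Bodineau05}. See \cite[Section 3.1]{DCGR20} for this formulation, and \cite{Severo} for a short proof of the theorem of \cite{Bodineau05}.

\begin{thm}[Pisztora, Bodineau]\label{thm-good}
There are $\cg,k_0>0$, depending only on $d$ and $T$, such that $\phi^\xi_{\Lambda_{2k}}(o\text{ is $k$-bad})\leq e^{-\cg k}$ for all $k\geq k_0$ and all $\xi$.
\end{thm}

The following lemma goes back to \cite{Kesten86,DP96}. As stated, it is a special case of \cite[Theorems 3 and 4]{Timar13}.

\begin{lem}\label{lem-boundary}
If $D\subset\Z^d$ is finite and $*$-connected and $U$ is a component of $D^c$, then $U\cap\partial^*D$ is connected and $U\cap\partial D$ is $*$-connected.
\end{lem}

We will use two properties of good vertices.
\begin{itemize}
\item[(G1)] If $x$ is good and is joined by an open path to a vertex at distance at least $k$, then $x\in\cK_x$.
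\item[(G2)] If $V$ is a connected set of good vertices, then all $\cK_x$ with $x\in V$ lie in one cluster of $\omega$.
\end{itemize}
For (G1), stop the path when it first reaches distance $k$ from $x$. For (G2), let $x\sim y$ be good. Then $\cK_x$ contains a path joining the two faces of $\Lambda_k(x)$ orthogonal to $y-x$. A subpath of diameter at least $2k-1\geq k$ lies in $\Lambda_k(y)$, and hence in $\cK_y$.

Let $\cS_k=\{\cC_o\subset\Lambda_{k-1}\}$. This is a decreasing event that depends only on the edges of $\Lambda_k$.

\begin{lem}\label{lem-origin}
Let $\delta>0$. If $k$ is a large enough power of $2$, then $\phi^\xi_{\Lambda_{2k}}(\cS_k)\leq1-\theta+\delta$ for all $\xi$.
\end{lem}

\begin{proof}
Let $r$ be a power of $2$ with $k_0\leq r\leq k$. Suppose that $\cS_r$ fails and that $o$ is $j$-good for $j=r,2r,4r,\dots,k$. By (G1), $o$ lies in the crossing cluster of $\Lambda_r$. For each such $j<k$, the crossing cluster of $\Lambda_j$ has diameter $2j$, so it lies in that of $\Lambda_{2j}$. Hence $\cS_k$ fails. Therefore
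\[
\phi^\xi_{\Lambda_{2k}}(\cS_k)\leq\phi^{\mathrm f}_{\Lambda_{2k}}(\cS_k)\leq\phi^{\mathrm f}_{\Lambda_{2k}}(\cS_r)+\sum_{j\geq r}e^{-\cg j}.
\]
Fix $r$ so that the sum is at most $\delta/2$. As $k\to\infty$, we have $\phi^{\mathrm f}_{\Lambda_{2k}}(\cS_r)\to\phi^{\mathrm f}(\cS_r)\leq1-\theta$.
\end{proof}

\section{Proof of Proposition~\ref{prop-main}}

Section~\ref{sec-contours} defines the contours and does not involve the disorder. In Section~\ref{sec-Peierls} we state two propositions on the disorder and deduce Proposition~\ref{prop-main} from them. They are proved in Sections~\ref{sec-flip} and~\ref{sec-multiscale}. From now on, $k\geq k_0$ is large enough that $(19k)^{3d}e^{-\cg k}<1$.

\subsection{Contours}\label{sec-contours}

For $X\subset\Z^d$ let $D_X=X+\Lambda_{4k}$. For $m\geq1$, let $\fX_m$ be the family of sets $X\subset\Lambda_{9km}$ consisting of $m$ vertices at pairwise distances greater than $4k$, such that $D_X$ is $*$-connected. The sets $D_X$ are our contours.

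\begin{lem}\label{lem-count}
We have $|\fX_m|\leq(19k)^{3dm}$. For $X\in\fX_m$, the set $D_X$ has at most $C_0m$ holes, where $C_0=5^{d^2}$.
\end{lem}

\begin{proof}
Each $X\in\fX_m$ is connected by steps of length at most $8k+1\leq9k$. Traversing a spanning tree shows that $X$ is the range of a walk with $2m-2$ such steps, started in $\Lambda_{9km}$. So $|\fX_m|\leq(19km)^d(19k)^{d(2m-2)}\leq(19k)^{3dm}$.

In a hole of $D_X$, choose $u$ with the smallest sum of coordinates. For each $j\leq d$ we have $u-e_j\in D_X$, say $u-e_j\in\Lambda_{4k}(x^j)$ with $x^j\in X$. Since $u\notin\Lambda_{4k}(x^j)$, we get $u_j=x^j_j+4k+1$. Thus $(x^1,\dots,x^d)$ determines the hole. All the $x^j$ lie in $\Lambda_{8k+2}(x^1)$. This box is covered by $5^d$ sets of diameter $4k$, so it contains at most $5^d$ points of $X$. Hence there are at most $5^{d^2}m$ possible tuples.
\end{proof}

For a finite set $D$, let $\cF_D$ be the $\sigma$-field generated by the edges that have an endpoint within distance $k$ of $D^c$. Define
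\[
\cG_D=\{\text{all vertices of }\partial^*D\text{ are good}\},\qquad \cB_X=\{\text{all vertices of }X\text{ are bad}\},
\]
and let $\cB=\bigcup_{m\geq1}\bigcup_{X\in\fX_m}\cB_X$. Note that $\cG_D\in\cF_D$. For $X\in\fX_m$, the boxes $\Lambda_{2k}(x)$, $x\in X$, are disjoint and at distance more than $2k$ from $D_X^c$. Applying Theorem~\ref{thm-good} and the domain Markov property in each box in turn gives
\begin{equation}\label{eq-bad}
\phi(\cB_X\mid\cF_{D_X})\leq e^{-\cg km}.
\end{equation}

\begin{lem}\label{lem-contour}
\begin{enumerate}[(i)]
\item Up to a $\phi$-null set, $\cB=\bigcup_{m\geq1}\bigcup_{X\in\fX_m}(\cB_X\cap\cG_{D_X})$.
\item We have $\cB^c\cap\{|\cC_o|<\infty\}\subset\cS_k\cap\cG_{\Lambda_{4k}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq-bad}, Lemma~\ref{lem-count} and the Borel--Cantelli lemma, almost surely only finitely many of the events $\cB_X$ occur. On $\cB$, choose $X\in\fX_m$ such that $\cB_X$ occurs and $m$ is maximal. Any $y\in\partial^*D_X$ is at distance exactly $4k+1$ from $X$, so $X\cup\{y\}\in\fX_{m+1}$. By maximality, $y$ is good.

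(ii) Assume $\cB^c$. The case $m=1$ shows that every vertex of $\Lambda_{9k}$ is good, so $\cG_{\Lambda_{4k}}$ occurs. Let $V$ be the component of $o$ in the set of good vertices. We claim that $V$ is infinite.

If not, let $Y$ be the part of $\partial V$ that lies in the infinite component of $V^c$. Then $Y$ consists of bad vertices, and it is $*$-connected by Lemma~\ref{lem-boundary}. Let $X$ be a maximal subset of $Y$ with pairwise distances greater than $4k$, and let $m=|X|$. By maximality $Y\subset D_X$. So $D_X$ is $*$-connected, and its diameter is at most $(8k+1)m\leq 9km$. Since $Y$ meets both halves of the first coordinate axis, $o$ lies in the convex hull of $D_X$, and thus $X\subset\Lambda_{9km}$. Hence $X\in\fX_m$ and $\cB_X$ occurs, a contradiction.

If $\cS_k$ fails, then $o\in\cK_o$ by (G1). By (G2), $\cC_o$ then contains $\cK_x$ for every $x\in V$, so it is infinite.
\end{proof}

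\subsection{The Peierls argument}\label{sec-Peierls}

Let $\fH(D)$ be the family of all unions of holes of $D$, including the empty union. The first proposition transfers conditional bounds from $\phi$ to $\pi_g$, for an arbitrary deterministic field $g$.

\begin{prop}\label{prop-flip}
Let $D$ be finite and $*$-connected, and let $\cA$ be an event depending on $\omega$ such that $\phi(\cA\mid\cF_D)\leq a$ almost surely, for a constant $a$. Then for every finitely supported $g$,
\[
\pi_g(\cA\cap\cG_D)\leq a\,e^{2\|g\|_{D+\Lambda_k}}\sum_{A\in\fH(D)}\frac{\cZ(g^A)}{\cZ(g)} .
\]
\end{prop}

The second is the multiscale bound of \cite{Chalker83,FFS84,DZ}, in a form that allows disconnected sets $A$.

\begin{prop}\label{prop-multiscale}
There are $c_1,t_0>0$, depending only on $d$, with the following property. Let $F$ be a function of finitely many coordinates of $h$ that is $1$-Lipschitz for the $\ell_1$-norm, and let $t\geq t_0$. With $\PP$-probability at least $1-e^{-c_1t^2}$, we have
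\[
\|h\|_\Gamma\leq t|\Gamma|\qquad\text{and}\qquad F(h^A)-F(h)\leq t|\Gamma|
\]
for every finite $*$-connected set $\Gamma\ni o$ and every finite set $A$ with $\partial A\subset\Gamma$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Choose $\delta\in(0,1)$ with $\delta+\frac12e^\delta(1-\theta+\delta)\leq\frac{1-\theta}2+\eta$. Then fix a power of two $k$ so large that Lemma~\ref{lem-origin} applies and
\[
\rho:=(19k)^{3d}\,2^{C_0}\,e^{1-\cg k}\leq\delta/2 .
\]
Let $g=\frac\eps Th\one_{\Lambda_N}$. By \eqref{eq-Lip}, the function $F(h)=\frac T\eps\log\cZ(g)$ is $1$-Lipschitz for the $\ell_1$-norm. Apply Proposition~\ref{prop-multiscale} with $t=\delta T/(3\eps(12k)^d)$. For a suitable $c=c(d,T,\eta)>0$ and all $0<\eps\leq c$, we have $t\geq t_0$, and the event in that proposition has probability at least $1-e^{-c/\eps^2}$. Fix $h$ in this event.

For $X\in\fX_m$, let $\Gamma$ be the union of $D_X+\Lambda_k$ and a shortest $*$-path from $o$ to $X$. This set is $*$-connected, and $|\Gamma|\leq(11k)^dm+9km\leq(12k)^dm$. Every $A\in\fH(D_X)$ satisfies $\partial A\subset D_X\subset\Gamma$. Therefore
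\begin{equation}\label{eq-field}
\|g\|_{D_X+\Lambda_k}\leq\frac{\delta m}3\qquad\text{and}\qquad\frac{\cZ(g^A)}{\cZ(g)}\leq e^{\delta m/3}\quad\text{for all }A\in\fH(D_X).
\end{equation}
By Proposition~\ref{prop-flip}, together with \eqref{eq-bad}, \eqref{eq-field} and Lemma~\ref{lem-count},
\[
\pi_g(\cB_X\cap\cG_{D_X})\leq e^{-\cg km}\,2^{C_0m}\,e^{\delta m}.
\]
A $\phi$-null set is also $\pi_g$-null, so Lemmas~\ref{lem-count} and~\ref{lem-contour}(i) give $\pi_g(\cB)\leq\sum_{m\geq1}\rho^m\leq\delta$.

Next take $X=\{o\}$, for which $D_X=\Lambda_{4k}$ has no holes. Lemma~\ref{lem-origin} and the domain Markov property give $\phi(\cS_k\mid\cF_{\Lambda_{4k}})\leq1-\theta+\delta$. So Proposition~\ref{prop-flip} and \eqref{eq-field} yield
\[
\pi_g(\cS_k\cap\cG_{\Lambda_{4k}})\leq e^{2\delta/3}(1-\theta+\delta).
\]
On $\cS_k$ we also have $|g(\cC_o)|\leq\delta/3$, again by \eqref{eq-field}. By \eqref{eq-spin} and Lemma~\ref{lem-contour}(ii),
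\[
\pi_g(\sigma_o=-1)\leq\pi_g(\cB)+\tfrac12e^{\delta/3}\,\pi_g(\cS_k\cap\cG_{\Lambda_{4k}})\leq\delta+\tfrac12e^\delta(1-\theta+\delta).
\]
The proposition now follows from \eqref{eq-monotone} and the choice of $\delta$.
\end{proof}

\section{Summing over flips of the disorder}\label{sec-flip}

\begin{proof}[Proof of Proposition~\ref{prop-flip}]
Write $\bar D=D+\Lambda_k$, and suppose first that $g$ vanishes on $\bar D$. Let $U_0$ be the infinite component of $D^c$, and let $U_1,\dots,U_n$ be the holes of $D$. For $0\leq i\leq n$ put
\[
M_i=\{x\in U_i\setminus\bar D:\ x\text{ is joined to }D\text{ by an open path}\},
\]
and let $\mathfrak C$ be the family of clusters that do not meet $D$. Every vertex outside $\bar D$ belongs to exactly one of these sets. The sets $M_i$ and the family $\mathfrak C$ are determined by the edges with an endpoint outside $D$, so they are $\cF_D$-measurable.

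We claim that on $\cG_D$, each $M_i$ lies in a single cluster. Given $x\in M_i$, follow an open path from $x$ to $D$, and let $y$ be the last vertex before the path first enters $D$. Then $y\in U_i\cap\partial^*D$, and $y$ is at distance at least $k$ from $x$ because $x\notin\bar D$. By (G1), $y\in\cK_y$. The set $U_i\cap\partial^*D$ is connected by Lemma~\ref{lem-boundary}, so the claim follows from (G2).

Fix $\omega\in\cG_D$, and let $\tau_i$ be the common spin on $M_i$, with $\tau_i=1$ if $M_i=\emptyset$. For $S\subset\Z^d$, set $w(S)=\cosh g(S)$ if $S$ is finite and $w(S)=e^{g(S)}$ if $S$ is infinite. Encode $A\in\fH(D)$ by signs $s_1,\dots,s_n$, where $s_i=-1$ exactly when $U_i\subset A$.

A cluster in $\mathfrak C$ either lies in $U_0$, where $g^A=g$, or is finite and lies in one hole, where $g^A=s_ig$. Since $\cosh$ is even and distinct clusters receive independent spins,
\[
W_{g^A}(\omega)=\pi\Big(e^{\tau_0g(M_0)}\prod_{i=1}^ne^{s_i\tau_ig(M_i)}\ \Big|\ \omega\Big)\prod_{\cC\in\mathfrak C}w(\cC).
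\]
Summing over $s_i=\pm1$ replaces $e^{s_i\tau_ig(M_i)}$ by $2w(M_i)$, whatever the value of $\tau_i$. Moreover, $\pi(e^{\tau_0g(M_0)}\mid\omega)=w(M_0)$. Indeed, if $M_0\neq\emptyset$, then the cluster containing $M_0$ meets the cofinite set $U_0\setminus\bar D$ exactly in $M_0$, so it is infinite if and only if $M_0$ is. We conclude that
\begin{equation}\label{eq-identity}
\sum_{A\in\fH(D)}W_{g^A}=2^n\prod_{i=0}^nw(M_i)\prod_{\cC\in\mathfrak C}w(\cC)\qquad\text{on }\cG_D .
\end{equation}
In particular, $\widetilde W:=\one_{\cG_D}\sum_{A\in\fH(D)}W_{g^A}$ is $\cF_D$-measurable. Since $W_g$ is the term $A=\emptyset$ of this sum,
\begin{equation}\label{eq-transfer}
\phi(W_g\one_{\cA\cap\cG_D})\leq\phi(\widetilde W\one_\cA)\leq a\,\phi(\widetilde W)\leq a\sum_{A\in\fH(D)}\cZ(g^A).
\end{equation}

For general $g$, apply \eqref{eq-transfer} to $f=g\one_{\bar D^c}$. By \eqref{eq-Lip}, we have $W_g\leq e^{\|g\|_{\bar D}}W_f$ and $\cZ(f^A)\leq e^{\|g\|_{\bar D}}\cZ(g^A)$. Dividing by $\cZ(g)$ finishes the proof.
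\end{proof}

\section{Change of the partition function}\label{sec-multiscale}

This section contains no new idea. The increment bound \eqref{eq-increment} is from \cite{DZ}, and the approximation by dyadic cubes is from \cite{FFS84}; see also \cite[Chapter 7]{Bovier06}.

\begin{proof}[Proof of Proposition~\ref{prop-multiscale}]
The constants $c,C>0$ in this proof depend only on $d$ and may change from line to line. It suffices to show, for $t$ large and each $L\geq1$, that the inequalities fail for some $\Gamma$ with $|\Gamma|=L$ with probability at most
\begin{equation}\label{eq-goal}
CL\exp(-ct^2L^{1/4}),
\end{equation}
since the sum of these bounds over $L$ is at most $e^{-c_1t^2}$ for large $t$.

Fix $L$. Each such $\Gamma$ is the range of a $*$-path from $o$ with $2L-2$ steps, which we call its tour. So there are at most $3^{2dL}$ choices of $\Gamma$. Also, $\|h\|_\Gamma$ is the maximum of $2^L$ centered Gaussian variables of variance $L$. Hence the first inequality fails with probability at most $3^{2dL}2^Le^{-t^2L/2}$, which is bounded by \eqref{eq-goal} for large $t$. We turn to the second inequality. Let $\mathfrak A$ be the family of finite sets $A$ with $\partial A\subset\Gamma$ for some such $\Gamma$.

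\medskip
\noindent\emph{Increments.} Let $A\neq A'$ be finite sets, and condition on $h$ outside $A\triangle A'$. Reversing the sign of $h$ on $A\triangle A'$ exchanges $h^A$ and $h^{A'}$, so $F(h^A)-F(h^{A'})$ has conditional mean zero. It is $2|A\triangle A'|^{1/2}$-Lipschitz in the remaining variables for the Euclidean norm. By Gaussian concentration \cite[Theorem 5.6]{BLM13}, for $\lambda>0$,
\begin{equation}\label{eq-increment}
\PP\big(F(h^A)-F(h^{A'})>\lambda\big)\leq\exp\Big(-\frac{\lambda^2}{8|A\triangle A'|}\Big).
\end{equation}

\noindent\emph{Dyadic approximation.} A \emph{$j$-cube} is a set $2^jz+\{0,\dots,2^j-1\}^d$ with $z\in\Z^d$. For $A\in\mathfrak A$, let $A_j$ be the union of the $j$-cubes that have more than half of their vertices in $A$. Then $A_0=A$, and $A_j=\emptyset$ for large $j$. Put $r_j=2^{-j(d-1)}$.

Call a $(j+1)$-cube $Q$ \emph{mixed} if it meets $A_j\triangle A_{j+1}$. In that case both $Q\cap A$ and $Q\setminus A$ have at least $2^{jd-1}$ vertices. Join each $x\in Q\cap A$ to each $y\in Q\setminus A$ by the shortest path that adjusts the coordinates in the order $1,\dots,d$. Each of these paths uses an edge of $Q$ between $A$ and $A^c$. A given edge is used by at most $2^{(j+1)(d+1)}$ pairs $(x,y)$, because it fixes $d-1$ of their $2d$ coordinates. So $Q$ contains at least $c/r_j$ edges between $A$ and $A^c$.

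Each of these edges has an endpoint in $\Gamma$, so $|Q\cap\Gamma|\geq c/r_j$. Thus there are at most $n_j:=\lfloor Cr_jL\rfloor$ mixed $(j+1)$-cubes, and
\begin{equation}\label{eq-volume}
|A_j\triangle A_{j+1}|\leq2^{(j+1)d}n_j\leq C2^jL .
\end{equation}

\noindent\emph{Counting.} Choose a vertex of $\Gamma$ in each mixed $(j+1)$-cube, and list these vertices in the order in which the tour first visits them. Their successive differences, starting from $o$ and padded with zeros, form a vector in $\Z^{dn_j}$ of $\ell_1$-norm at most $2dL$. The number of such vectors is at most
\[
e^{2dLr_j}\Big(\sum_{b\in\Z}e^{-r_j|b|}\Big)^{dn_j}\leq e^{2dLr_j}(3/r_j)^{dn_j}.
\]
Given the vector, $A_j\triangle A_{j+1}$ is a union of $j$-cubes inside at most $n_j$ known $(j+1)$-cubes, which leaves at most $2^{2^dn_j}$ choices. So $A_j\triangle A_{j+1}$ takes at most $e^{C(j+1)r_jL}$ values as $A$ ranges over $\mathfrak A$. The pair $(A_j,A_{j+1})$ is determined by the sets $A_i\triangle A_{i+1}$ with $i\geq j$. Since $d\geq3$, we have $r_i\leq4^{-i}$, and therefore
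\begin{equation}\label{eq-entropy}
\log\big|\{(A_j,A_{j+1}):A\in\mathfrak A\}\big|\leq CL\sum_{i\geq j}(i+1)4^{-i}\leq C2^{-3j/2}L .
\end{equation}

\noindent\emph{Union bound.} Let $\lambda_j=2^{-j/4}tL/7$, so that $\sum_{j\geq0}\lambda_j\leq tL$. If $F(h^A)-F(h)>tL$, then $F(h^{A_j})-F(h^{A_{j+1}})>\lambda_j$ for some $j$. By \eqref{eq-increment}, \eqref{eq-volume} and \eqref{eq-entropy}, for a given $j$ this happens for some $A\in\mathfrak A$ with probability at most
\[
\exp\big((C-ct^2)\,2^{-3j/2}L\big).
\]
It can happen only if $n_j\geq1$, which forces $4^j\leq CL$ and hence $2^{-3j/2}L\geq cL^{1/4}$. There are at most $CL$ such $j$. Summing over them gives \eqref{eq-goal} for large $t$.
\end{proof}

\end{document}
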